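\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}

\newcommand{\OO}{\mathcal O}
\newcommand{\N}{\mathbb N}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\opp}{\operatorname{op}}
\newcommand{\Pic}{\operatorname{Pic}}

\newtheorem{defi}{Definition}[section]
\newtheorem{remark}[defi]{Remark}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{corollary}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}

\title{A short proof that the Picard group of an order is algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Eisele states that the outer automorphism group of an order in a separable algebra, over a complete $p$-adic discrete valuation ring with algebraically closed residue field $k$, is an algebraic group over $k$. We deduce this from the descending chain condition on closed subgroups and a single averaging formula, without the theorems of Maranda and Higman. We also recover the quantitative form of the theorem, under a weaker hypothesis, by lifting one idempotent.
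\end{abstract}

\maketitle

\section{Introduction}

Fix a $p$-modular system $(K,\OO,k)$, so that $\OO$ is a complete discrete valuation ring with field of fractions $K$ of characteristic zero and residue field $k$ of characteristic $p$. Let $\pi$ be a uniformiser. Over an algebraically closed field, the outer automorphisms of a finite-dimensional algebra form an algebraic group, and K\"ulshammer's reduction of Donovan's conjecture \cite{Kuelshammer} rests on this fact. Eisele \cite{EiselePicard} proved an analogue for $\OO$-orders in separable $K$-algebras and used it to carry the reduction over to $\OO$. He later showed, for unramified $\OO$, that the group in question is finite if the first Hochschild cohomology of the order vanishes, as it does for blocks \cite{EiseleGeometry} (see also \cite{OpenAI}). In general it is infinite. For instance, conjugation embeds $\operatorname{PGL}_2(k)$ into the outer automorphism group of $\OO\cdot 1+\pi\OO^{2\times 2}$.

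The purpose of this article is to give a simpler proof of the general theorem. Below, $d(\Lambda)$ denotes the depth of $\Lambda$ (see Definition~\ref{defi depth}), and algebraic groups are identified with their groups of $k$-points.

\begin{thm}[see Theorem~\ref{thm algebraic}]\label{thm main 1}
Assume that $k$ is algebraically closed, and let $\Lambda$ be an $\OO$-order in a separable $K$-algebra. Then $\Out_\OO(\Lambda)$ is an affine algebraic group over $k$. More precisely, reduction identifies it with a closed subgroup of $\Out_\OO(\Lambda/p^n\Lambda)$ whenever $\pi^{d(\Lambda)+1}$ divides $p^n$.
\end{thm}

There are two things to show: the reduction map is injective, and its image is closed. In \cite{EiselePicard} injectivity comes from Maranda's theorem for lattices over $\Lambda\otimes_\OO\Lambda^{\opp}$. Closedness comes from a version of Higman's lifting theorem \cite{HigmanIso}, proved by successive approximation with Hochschild $2$-cocycles, and this is the hardest part of the argument. Our first observation is that no such lifting theorem is needed. The image is closed for every $\OO$-order, separable or not, because descending chains of closed subgroups terminate. For injectivity one can simply write down the conjugating unit.

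Eisele's theorem also has a quantitative part, which says at what precision the image can be read off. We prove this too.

\begin{thm}[see Theorem~\ref{thm effective}]\label{thm main 2}
Let $\Lambda$ be an $\OO$-order in a separable $K$-algebra, and let $s\geq d(\Lambda)$ and $t\geq 2s+1$. Then $\Out_\OO(\Lambda)$ embeds into $\Out_\OO(\Lambda/\pi^{s+1}\Lambda)$, where it has the same image as $\Out_\OO(\Lambda/\pi^{t}\Lambda)$.
\end{thm}

Our second observation is that the cocycles and the successive approximation can be avoided here as well. An approximate automorphism determines a bimodule together with an endomorphism that is idempotent modulo $\pi$. The corresponding direct summand is generated by a true automorphism.

These two theorems contain \cite[Theorems~1.1 and~3.5]{EiselePicard}. The additional hypothesis $s\geq d(\Lambda\otimes_\OO\Lambda^{\opp})$ made there is no longer required, which for group algebras halves the lower bound on $s$. We use only the basic properties of Witt vectors and algebraic groups recalled in \S\ref{section witt}, Nakayama's lemma and, for Theorem~\ref{thm main 2}, the lifting of idempotents. We have nothing to add to the application to Donovan's conjecture.

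The ingredients have the following origins. Proposition~\ref{prop truncated} is a condensed form of \cite[\S2]{EiselePicard} and an instance of Greenberg's construction \cite{Greenberg}. Proposition~\ref{prop closed} applies the usual Mittag-Leffler argument for inverse limits of algebraic groups (cf.\ \cite{SerreProalg, HochschildMostow}). Lemma~\ref{lemma injective} is the classical averaging argument that underlies the work of Maranda \cite{Maranda} and Higman \cite{HigmanSep}. For blocks, a statement of this kind is in \cite[\S6]{BKL}, following Hertweck and Kimmerle. The proof of Lemma~\ref{lemma lifting} is modelled on an argument for approximate unitary representations. To generalise a theorem of Gowers and Hatami \cite{GowersHatami}, De Chiffre, Ozawa and Thom \cite{DOT} pass to a larger, genuine representation and cut it down by a projection close to an almost idempotent intertwiner. I am not aware of an earlier use of this idea for orders.

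\section{Witt vectors and the closedness of the image of $\Out_\OO(\Lambda)$}\label{section witt}

In this section $k$ is algebraically closed and $\Lambda$ is any $\OO$-order, that is, an $\OO$-algebra which is free of finite rank as an $\OO$-module. We write $\Lambda_n=\Lambda/p^n\Lambda$ for $n\geq 1$. We need the following standard facts.
\begin{enumerate}
\item The ring $\OO$ is a free module of finite rank over the ring of Witt vectors $W(k)$. The ring $W_n(k)=W(k)/p^nW(k)$ has underlying set $k^n$, with addition and multiplication given by polynomials over $k$. For $m\geq n$ the map $W_m(k)\longrightarrow W_n(k)$ forgets the last $m-n$ coordinates. (See \cite[Chapter~II, \S\S5--6]{SerreLocalFields}.)
\item A homomorphism of affine algebraic groups has closed image. The quotient of an affine algebraic group by a closed normal subgroup is an affine algebraic group, with the usual universal property. (See \cite[1.4 and 6.8]{Borel}.)
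\end{enumerate}
By (1), a free $W_n(k)$-module with a chosen finite basis is an affine space over $k$. A map between two such modules is a morphism of varieties if it is given by polynomials over $W_n(k)$.

\begin{prop}\label{prop truncated}
The groups $\Aut_\OO(\Lambda_n)$ and $\Out_\OO(\Lambda_n)$ are affine algebraic groups over $k$. The quotient map $\Aut_\OO(\Lambda_n)\longrightarrow\Out_\OO(\Lambda_n)$ and the reduction maps $\Aut_\OO(\Lambda_m)\longrightarrow\Aut_\OO(\Lambda_n)$ for $m\geq n$ are homomorphisms of algebraic groups.
\end{prop}

\begin{proof}
A $W(k)$-basis of $\Lambda$ makes $\Lambda_n$ and $\End_{W(k)}(\Lambda_n)$ into affine spaces, for all $n$ at once. Record an automorphism together with its inverse. Then $\Aut_\OO(\Lambda_n)$ is the set of pairs $(\alpha,\alpha')\in\End_{W(k)}(\Lambda_n)^2$ satisfying
$$
\alpha\alpha'=\alpha'\alpha=\id,\qquad \alpha(xy)=\alpha(x)\alpha(y),\qquad \alpha(cx)=c\,\alpha(x)
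$$
for all $x,y\in\Lambda_n$ and $c\in\OO$. These are polynomial equations in $(\alpha,\alpha')$, so the set is closed. The group law is polynomial, inversion swaps the two entries, and reduction forgets coordinates. Hence all three are morphisms.

In the same way, the unit group of $\Lambda_n$ is the affine algebraic group of pairs $(u,u')\in\Lambda_n^2$ with $uu'=u'u=1$. The homomorphism sending $(u,u')$ to $(x\mapsto uxu',\ x\mapsto u'xu)$ is polynomial. By (2), its image $\Inn(\Lambda_n)$ is closed and the quotient $\Out_\OO(\Lambda_n)$ is an affine algebraic group.
\end{proof}

\begin{prop}\label{prop closed}
For every $n$, the image of $\Out_\OO(\Lambda)$ in $\Out_\OO(\Lambda_n)$ is closed.
\end{prop}

\begin{proof}
The images of the groups $\Aut_\OO(\Lambda_m)$ in $\Aut_\OO(\Lambda_n)$, for $m\geq n$, form a descending chain of closed subgroups. The Zariski topology is Noetherian, so the chain is eventually constant. Call its final value $S_n$. For large $m$, both $S_n$ and $S_{n+1}$ are images of $\Aut_\OO(\Lambda_m)$, so reduction maps $S_{n+1}$ onto $S_n$.

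Any element of $S_n$ therefore extends to a compatible sequence of automorphisms of the $\Lambda_m$, that is, to an automorphism of $\Lambda=\varprojlim\Lambda_m$. Conversely, every automorphism of $\Lambda$ reduces to an element of $S_n$. Thus $S_n$ is the image of $\Aut_\OO(\Lambda)$, and its image in $\Out_\OO(\Lambda_n)$ is closed by (2).
\end{proof}

\section{$\Out_\OO(\Lambda)$ as an algebraic group}

From now on $\Lambda$ is an $\OO$-order for which $A=K\otimes_\OO\Lambda$ is separable, and $k$ is arbitrary unless stated otherwise. Separability means that there is an $e\in A\otimes_KA$ which is sent to $1$ by multiplication and satisfies $xe=ex$ for all $x\in A$. For large $s$ we have $\pi^se\in\Lambda\otimes_\OO\Lambda$. This gives finitely many $a_i,b_i\in\Lambda$ with
\begin{equation}\label{eqn casimir}
\sum_i a_ib_i=\pi^s\qquad\textrm{and}\qquad \sum_i xa_i\otimes b_i=\sum_i a_i\otimes b_ix\quad\textrm{for all $x\in\Lambda$.}
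\end{equation}

\begin{defi}\label{defi depth}
The \emph{depth} $d(\Lambda)$ is the least $s\geq 0$ for which \eqref{eqn casimir} has a solution in $\Lambda$.
\end{defi}

Multiplying the $a_i$ by a power of $\pi$ gives a solution for every $s\geq d(\Lambda)$. For a finite group algebra $\OO G$ one may think of $\sum_{g\in G}g\otimes g^{-1}$, with $|G|$ in place of $\pi^s$.

\begin{remark}[cf.\ \cite{HigmanSep}]
In \cite{EiselePicard} the depth is the least $s$ such that $\pi^s$ annihilates the Hochschild cohomology $H^1(\Lambda,X)$ of every bimodule $X$. This is the same number. Suppose \eqref{eqn casimir} holds and $D:\ \Lambda\longrightarrow X$ is a derivation. Then $w=\sum_ia_iD(b_i)$ satisfies $xw-wx=\pi^sD(x)$. For the converse, let $X$ be the kernel of multiplication $\Lambda\otimes_\OO\Lambda\longrightarrow\Lambda$ and let $D(x)=x\otimes 1-1\otimes x$. If $\pi^sD(x)=xw-wx$ for some $w\in X$ and all $x$, then $\pi^s(1\otimes 1)-w$ solves \eqref{eqn casimir}. This remark serves only to compare the bounds.
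\end{remark}

\begin{lemma}\label{lemma injective}
If $s\geq d(\Lambda)$, then reduction embeds $\Out_\OO(\Lambda)$ into $\Out_\OO(\Lambda/\pi^{s+1}\Lambda)$.
\end{lemma}

\begin{proof}
Suppose that $\alpha\in\Aut_\OO(\Lambda)$ becomes inner modulo $\pi^{s+1}$. As $\pi\Lambda$ lies in the Jacobson radical, units of $\Lambda/\pi^{s+1}\Lambda$ lift to units of $\Lambda$. After composing with an inner automorphism we may therefore assume $\alpha\equiv\id \pmod{\pi^{s+1}}$. By the first identity in \eqref{eqn casimir}, the element
$$
u=\pi^{-s}\sum_i\alpha(a_i)\,b_i
$$
lies in $1+\pi\Lambda$, so it is a unit of $\Lambda$. Applying $y\otimes z\mapsto\alpha(y)z$ to the second identity gives $\alpha(x)u=ux$ for all $x\in\Lambda$. Hence $\alpha$ is inner.
\end{proof}

\begin{thm}\label{thm algebraic}
If $k$ is algebraically closed and $\pi^{d(\Lambda)+1}$ divides $p^n$, then reduction maps $\Out_\OO(\Lambda)$ isomorphically onto a closed subgroup of the affine algebraic group $\Out_\OO(\Lambda/p^n\Lambda)$.
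\end{thm}

\begin{proof}
We have $p^n\OO=\pi^{s+1}\OO$ for some $s\geq d(\Lambda)$. The map is injective by Lemma~\ref{lemma injective}, and its image is closed by Proposition~\ref{prop closed}.
\end{proof}

\begin{corollary}
If $k$ is algebraically closed, then $\Pic_\OO(\Lambda)$ is an affine algebraic group over $k$.
\end{corollary}

\begin{proof}
Picard groups and separability are Morita invariant, so we may assume that $\Lambda$ is basic. The group $\Out_\OO(\Lambda)$ is isomorphic to the subgroup of $\Pic_\OO(\Lambda)$ formed by the bimodules that are free of rank one as left modules (see \cite[\S55A]{CurtisReinerII}). A Morita self-equivalence permutes the isomorphism classes of indecomposable projectives, and each of these occurs exactly once in $\Lambda$. So this subgroup is all of $\Pic_\OO(\Lambda)$.
\end{proof}

\section{Lifting automorphisms by lifting an idempotent}

It remains to prove the explicit bound in Theorem~\ref{thm main 2}. The argument is independent of \S\ref{section witt}. We use that if $R$ is an $\OO$-order, then every idempotent of $R/\pi R$ lifts to an idempotent of $R$ (see \cite[Theorem~21.31]{Lam}).

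We regard $E=\End_\OO(\Lambda)$ as a $\Lambda$-$\Lambda$-bimodule by setting
$$
(y\cdot g\cdot x)(z)=y\,g(xz)\qquad\textrm{for $g\in E$ and $x,y,z\in\Lambda$.}
$$
Suppose that $\alpha\in E$ satisfies $\alpha(1)=1$ and that $\Lambda\cdot\alpha$ is a sub-bimodule. Then $\alpha$ is an algebra homomorphism. Indeed, for each $x$ there is a $y$ with $\alpha(xz)=y\,\alpha(z)$ for all $z$, and taking $z=1$ shows that $y=\alpha(x)$. So we can construct homomorphisms by constructing sub-bimodules.

\begin{lemma}[{cf.\ \cite{HigmanIso} and \cite[Lemma~3.4]{EiselePicard}}]\label{lemma lifting}
Let $s\geq d(\Lambda)$. Every $\beta\in\Aut_\OO(\Lambda/\pi^{2s+1}\Lambda)$ agrees modulo $\pi^{s+1}$ with some $\alpha\in\Aut_\OO(\Lambda)$.
\end{lemma}

\begin{proof}
Lift $\beta$ to a linear map $f\in E$, which is then unital and multiplicative modulo $\pi^{2s+1}$. Put
$$
N=\pi^{s+1}E\qquad\textrm{and}\qquad M=\Lambda\cdot f+N.
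$$
Since $f\cdot x-f(x)\cdot f\in N$ for all $x\in\Lambda$, the lattice $M$ is a sub-bimodule of $E$. Using \eqref{eqn casimir}, define $T:\ E\longrightarrow K\otimes_\OO E$ by
$$
T(g)(z)=\pi^{-s}\sum_i g(za_i)f(b_i)=\pi^{-s}\sum_i g(a_i)f(b_iz).
$$
The first expression shows that $T$ is a bimodule homomorphism. Modulo $\pi^{2s+1}E$, the first expression gives $\pi^sT(f)\equiv\pi^sf$, and the second gives $\pi^sT(g)\equiv\big(\sum_ig(a_i)f(b_i)\big)\cdot f$ for all $g\in E$. In particular $\pi^sT(E)\subseteq M$. Therefore
\begin{equation}\label{eqn T}
T(f)\in f+N\qquad\textrm{and}\qquad T(N)\subseteq\pi M.
\end{equation}
It follows that $T(M)\subseteq M$, and that $T^2-T$ maps both $f$ and $N$, hence all of $M$, into $\pi M$. Let $R$ be the $\OO$-order of bimodule endomorphisms of $M$. Since $M$ is torsion-free, we have $T^2-T\in\pi R$. So there is an idempotent $P\in R$ with $P\equiv T\pmod{\pi R}$.

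By \eqref{eqn T} we have $P(N)\subseteq\pi M$, and applying $P$ once more gives $P(N)\subseteq\pi P(M)$. Hence $P(M)=\Lambda\cdot P(f)+\pi P(M)$, and Nakayama's lemma yields
$$
P(M)=\Lambda\cdot P(f).
$$
Moreover $P(f)\equiv T(f)\equiv f\pmod{\pi E}$, so $v=P(f)(1)$ is a unit of $\Lambda$. Set $\alpha=v^{-1}\cdot P(f)$. Then $\alpha(1)=1$ and $\Lambda\cdot\alpha=P(M)$ is a sub-bimodule, so $\alpha$ is an algebra homomorphism.

Finally, $\alpha\in M$ means that $\alpha\equiv y\cdot f\pmod{\pi^{s+1}}$ for some $y\in\Lambda$. Evaluating at $1$ gives $y\equiv 1$, so $\alpha\equiv f\pmod{\pi^{s+1}}$. In particular $\alpha$ is bijective modulo $\pi$, and therefore bijective.
\end{proof}

\begin{thm}\label{thm effective}
Let $s\geq d(\Lambda)$ and $t\geq 2s+1$. Then the first of the reduction maps
$$
\Out_\OO(\Lambda)\longrightarrow\Out_\OO(\Lambda/\pi^{s+1}\Lambda)\qquad\textrm{and}\qquad \Out_\OO(\Lambda/\pi^{t}\Lambda)\longrightarrow\Out_\OO(\Lambda/\pi^{s+1}\Lambda)
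$$
is injective, and the two maps have the same image.
\end{thm}

\begin{proof}
Injectivity is Lemma~\ref{lemma injective}. The first map factors through the second, which gives one inclusion of images. The second map factors through $\Out_\OO(\Lambda/\pi^{2s+1}\Lambda)$, so Lemma~\ref{lemma lifting} gives the other.
\end{proof}

\end{document}
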